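\documentclass[onecolumn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\begin{document}

\title{A Charged Seesaw Scheme with Negative Kinetic Term and a Sum Rule for Neutrino Mass Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study neutrino masses generated by vacuum expectation values (VEVs) of electrically charged Higgs fields, with no heavy neutrinos. The existing schemes of this kind in fact leave the neutrinos massless. We construct one that does not, from two extra Higgs doublets, a singlet with negative kinetic term and a vector-like charged lepton. At tree level the photon is massless, and the oscillation data are reproduced with one massless neutrino. The electron is exactly stable. We then derive a sum rule for arbitrary scalar sectors, $\sum_F\Gamma(F\to\nu\gamma)/q_F^2\geq(\alpha/4)\sum_i m_i$, where $F$ runs over the charged fermions. Our scheme saturates it. The sum rule shows that this mechanism needs both a negative kinetic term and a new charged fermion.
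\end{abstract}

\section{INTRODUCTION}
The Standard Model (SM) describes the strong and electroweak interactions by the gauge group ${\rm SU}(3)_c\times{\rm SU}(2)_L\times{\rm U}(1)_Y$. The VEV of its neutral Higgs field gives masses to the weak bosons and the charged fermions, and leaves the electric charge $Q=T^3+Y/2$ unbroken. Neutrinos stay massless, in conflict with oscillation experiments \cite{nufit}. The usual remedy, the seesaw mechanism, mixes them with heavy neutral fermions \cite{minkowski}. This raises a question: \emph{Can charged fermions take the place of the heavy neutrinos?}

Such mixing requires a VEV for a charged Higgs field. Deng, Huang and Huang \cite{deng} gave one to the SM doublet and obtained neutrino masses proportional to the charged lepton masses. Lu objected that the photon would be too heavy \cite{Lu1}. He then added a scalar with negative kinetic term to cancel the photon mass, and obtained the normal hierarchy with explicit neutrino masses \cite{Lu2}. It has long been known that charge violation is hard to reconcile with a light photon \cite{okun,iks}, and that a massless photon requires a conserved charge in a unitary Lorentz invariant theory \cite{weinberg}. Those arguments do not cover negative kinetic terms. We know of no earlier general relation between the size of charge violation and the neutrino masses it can produce.

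In the next section we show that the scheme of \cite{Lu2} has massless neutrinos and a tachyonic photon, and we build a scheme free of both defects. In Section 3 we derive the sum rule and use it to exclude the alternatives. Masses and widths are calculated at tree level. Like \cite{Lu2}, our scheme contains a ghost, and we do not claim that it is a consistent quantum theory. One of our results is that the ghost cannot be avoided.

\section{THE MODEL}
We first explain what has to be changed in \cite{Lu2}. There the doublet has the VEV $(\eta^+,\eta)^T/\sqrt2$, and the new scalar, with VEV $N$, contributes
\begin{equation}
-\frac{N^2}{4}\Big(g_2^2\sum_{a=1}^3W^a_\mu W^{a\mu}+g_1^2B_\mu B^\mu\Big)
\end{equation}
to the gauge boson mass terms. This expression is invariant under global ${\rm SU}(2)$ rotations, so we may rotate the doublet VEV into its lower component. The doublet contribution then vanishes along the direction $W^1=W^2=0$, $g_2W^3=g_1B$. The mass matrix therefore has a negative eigenvalue for every $N\neq0$. The cancellation found in \cite{Lu2} results from omitting the $W^{1,2}B$ terms proportional to $\eta\eta^+$.

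We use left-handed Weyl fields throughout: $L_l=(\nu_l,l)^T$ and $l^c$, with $l=e,\mu,\tau$. The lepton mass term of \cite{deng,Lu2} is proportional to $(\eta^{+*}\nu_l+\eta\,l)\,l^c$. The combination of $\nu_l$ and $l$ orthogonal to the one in brackets is exactly massless. The nonzero eigenvalue found in those papers comes from rotating a chiral field into a Dirac field, which does not give two independent Dirac fields. In any case, masses $m_i\propto m_l$ would imply $\Delta m_{21}^2/\Delta m_{31}^2=0.0035$, whereas the measured ratio is $0.0296$ \cite{nufit}.

In our model, the SM with its doublet $\Phi$ is extended by two scalar doublets $\Phi_\pm$, a scalar singlet $S$ and a vector-like charged lepton $(E,E^c)$. We impose a global symmetry ${\rm U}(1)_X$, under which all SM fields are neutral. The quantum numbers are
\begin{equation}
\begin{array}{c|cccccc}
 &\Phi&\Phi_-&\Phi_+&S&E&E^c\\ \hline
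{\rm SU}(2)_L&2&2&2&1&1&1\\
Y&1&-1&3&2&-2&2\\
X&0&-1&1&1&-1&1
\end{array}
\end{equation}
The symmetry has no gauge anomaly, because $E$ and $E^c$ have opposite charges. Only $S$ has a negative kinetic term, $-(D^\mu S)^\dagger D_\mu S$. The VEVs are
\begin{equation}
\langle\Phi\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\ \eta\end{pmatrix},\qquad
\langle\Phi_\pm\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\ \eta^\pm\end{pmatrix},\qquad
\langle S\rangle=N,
\end{equation}
where the components with VEVs $\eta^\pm$ have electric charge $\pm1$. With $D_\mu=\partial_\mu-ig_2T^aW^a_\mu-ig_1\frac Y2B_\mu$ and the abbreviation $z=g_2W^3-g_1B$, the complete gauge boson mass terms are
\begin{equation}
\begin{gathered}
\frac{g_2^2}{8}\big(\eta^2+|\eta^-|^2+|\eta^+|^2\big)\big[(W^1)^2+(W^2)^2\big]\\
+\frac18\Big[\eta^2z^2+|\eta^-|^2(z+2g_1B)^2+|\eta^+|^2(z-2g_1B)^2\Big]-g_1^2N^2B^2 .
\end{gathered}
\end{equation}
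We impose the two conditions
\begin{equation}\label{tune}
\eta^+=\eta^-=N .
\end{equation}
The $zB$ terms and the $B^2$ terms then cancel, leaving
\begin{equation}
\frac{v^2}{8}\Big[g_2^2(W^1)^2+g_2^2(W^2)^2+z^2\Big],\qquad v^2=\eta^2+2N^2 .
\end{equation}
This is exactly the SM expression. The photon is massless and couples to $Q$, while $m_W=g_2v/2$ and $m_Z=\sqrt{g_1^2+g_2^2}\,v/2$.

These VEVs solve the field equations for a renormalizable potential invariant under all the symmetries. Writing $S_+=S$, $S_-=S^\dagger$ and $\epsilon=i\sigma_2$, we take
\begin{equation}
\begin{gathered}
V=\lambda_0\Big(\Phi^\dagger\Phi-\frac{\eta^2}2\Big)^2+\lambda_S\big(S^\dagger S-N^2\big)^2\\
+\sum_\pm\Big[\lambda_1\Big(\Phi_\pm^\dagger\Phi_\pm-\frac{N^2}2\Big)^2+\lambda_2\Big|\Phi^\dagger\Phi_\pm-\frac\eta2S_\pm\Big|^2+\lambda_3\big|\Phi^T\epsilon\Phi_\pm\big|^2\Big].
\end{gathered}
\end{equation}
Each term is the square of a quantity that vanishes at the VEVs, so the VEVs are a stationary point.

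Every field with a VEV has $Q=X$. Hence $Q-X$ is unbroken, although $Q$ and $X$ are both broken. The only scalars carrying $Q-X$ are the upper components $u_0,u_\pm$ of the three doublets. Their mass terms are $\frac{\lambda_3}2\sum_\pm|Nu_0-\eta u_\pm|^2$, which give one Goldstone boson, absorbed by the $W$, and two states with squared masses $\lambda_3\eta^2/2$ and $\lambda_3v^2/2$. We take these states heavier than the electron. The electron is then the lightest particle with $Q-X\neq0$, and it is exactly stable. More generally, $Q-X$ equals $Q$ on SM particles, so no reaction among them violates electric charge.

The lepton Yukawa and mass terms allowed by the symmetries are
\begin{equation}
-\mathcal L=\sum_{l=e,\mu,\tau}\Big[y_l(\Phi^\dagger L_l)\,l^c+y_l^+(L_l^T\epsilon\Phi_+)E+y_l^-(L_l^T\epsilon\Phi_-)E^c\Big]+MEE^c+{\rm h.c.},
\end{equation}
in the basis where the first coupling is diagonal. The ordinary charged leptons have masses $y_l\eta/\sqrt2$ and do not mix with anything else. Define the flavor vectors $a=y^+N/\sqrt2$ and $b=y^-N/\sqrt2$. The remaining mass terms are
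\begin{equation}\label{square}
(a^T\nu)E+(b^T\nu)E^c+MEE^c=M\Big(E+\frac{b^T\nu}M\Big)\Big(E^c+\frac{a^T\nu}M\Big)-\frac{(a^T\nu)(b^T\nu)}M .
\end{equation}
The two large brackets are the heavy states. Up to relative corrections of order $(|a|^2+|b|^2)/M^2$, the neutrinos have the Majorana mass matrix
\begin{equation}
M_\nu=-\frac{ab^T+ba^T}{M}.
\end{equation}
This form is familiar from the minimal linear seesaw with heavy neutrinos \cite{gavela}, and the parametrization below is the one known there. Here the mediator is charged.

A vector $n$ with $a^Tn=b^Tn=0$ gives a massless neutrino. The other two singular values of $MM_\nu$ have product $|a|^2|b|^2-|a^\dagger b|^2$, and their squares add up to $2|a|^2|b|^2+2|a^\dagger b|^2$. The three masses are therefore
\begin{equation}
0,\qquad \frac{|a||b|-|a^\dagger b|}M,\qquad \frac{|a||b|+|a^\dagger b|}M .
\end{equation}
Let $U$ be any lepton mixing matrix, including its phases, and let $w_i$ be the $i$-th column of $U^*$. The choice
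\begin{equation}\label{fit}
a=\sqrt{\frac M2}\big(\sqrt{m_2}\,w_2+i\sqrt{m_3}\,w_3\big),\qquad
b=-\sqrt{\frac M2}\big(\sqrt{m_2}\,w_2-i\sqrt{m_3}\,w_3\big)
\end{equation}
gives $M_\nu=m_2w_2w_2^T+m_3w_3w_3^T$, so that $U^TM_\nu U={\rm diag}(0,m_2,m_3)$. All mixing angles and both mass-squared differences are thus reproduced. With $\Delta m_{21}^2=7.451\times10^{-5}\ {\rm eV}^2$ and $\Delta m_{31}^2=2.514\times10^{-3}\ {\rm eV}^2$ \cite{nufit}, the normal hierarchy has
\begin{equation}\label{masses}
m_1=0,\qquad m_2\approx8.63\times10^{-3}\ {\rm eV},\qquad m_3\approx5.01\times10^{-2}\ {\rm eV}.
\end{equation}
The sum, $0.0588$ eV, is the smallest that the data allow. Replacing the indices $(2,3)$ by $(1,2)$ in (\ref{fit}) gives the inverted hierarchy, so the model does not select the ordering.

The light states inherit a coupling to the photon from their admixture in $E$ and $E^c$. By (\ref{square}) it is the matrix $(a^*a^T-b^*b^T)/M^2$, in units of $e$. For the choice (\ref{fit}), its only nonzero elements in the mass basis connect $\nu_2$ and $\nu_3$, and they have modulus $\sqrt{m_2m_3}/M$. For example, $M=10^8$ GeV and $N=1$ GeV give $|y^\pm|\approx0.077$ and a transition charge of $2\times10^{-19}$.

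\section{THE SUM RULE}
We now consider any renormalizable theory with the SM gauge group. The scalars may be in any representations, with kinetic terms of either sign and any color-preserving VEVs. The fermions and gauge fields have ordinary kinetic terms. The colorless fermions are the three neutrinos and a set of charged Dirac fermions $(F,F^c)$, which includes $e,\mu,\tau$ and possibly others. Their masses $m_F$ are much larger than the neutrino and photon masses, and their charges are $q_F\neq0$.

The photon is the light eigenvector of the gauge boson mass matrix. By a global ${\rm SU}(2)$ rotation, we can take the generator $eQ$ to which it couples to be a combination of $T^3$ and $Y$. Experiment requires $Q$ to agree with the usual charge up to negligible corrections. We subtract from $Q$ its common value on the three neutrinos, which changes no off-diagonal element in any basis.

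We say that the neutrino masses come from charged VEVs if, in this basis, the $\nu\nu$ block of the fermion mass matrix $\mathcal M$ vanishes. This is automatic unless a scalar triplet has a VEV in its neutral component, which would be the ordinary type II seesaw.

Let a unitary matrix $\mathcal U$ separate the light states from the heavy ones:
\begin{equation}
\mathcal U=\begin{pmatrix}\mathcal U_{11}&\mathcal U_{12}\\ \mathcal U_{21}&\mathcal U_{22}\end{pmatrix},\qquad
\mathcal U^T\mathcal M\,\mathcal U=\begin{pmatrix}d&0\\0&C\end{pmatrix},\qquad d={\rm diag}(m_1,m_2,m_3).
\end{equation}
The block $\mathcal U_{11}$ is invertible, since the light states are mostly neutrinos. Put $\Theta=\mathcal U_{11}^{-1}\mathcal U_{12}$. The vanishing of the $\nu\nu$ block reads $\mathcal U_{11}d\,\mathcal U_{11}^T+\mathcal U_{12}C^*\mathcal U_{12}^T=0$, a relation well known from the ordinary seesaw \cite{xing}. Thus
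\begin{equation}\label{one}
d=-\Theta\,C^*\Theta^T .
\end{equation}
The new input is that $\Theta$ is fixed by the photon couplings $Q'=\mathcal U^\dagger Q\,\mathcal U$ of the mass eigenstates. The first three rows of $Q$ vanish, so the upper right block of $Q\,\mathcal U=\mathcal UQ'$ gives $\mathcal U_{11}Q'_{12}+\mathcal U_{12}Q'_{22}=0$. Hence $\Theta=-Q'_{12}Q_{22}'^{-1}$, and (\ref{one}) becomes
\begin{equation}\label{exact}
d=-Q'_{12}\,Q_{22}'^{-1}\,C^*\,\big(Q_{22}'^{-1}\big)^T\,Q_{12}'^{\,T}.
\end{equation}
This identity holds to all orders in the VEVs. It contains only fermion masses and photon couplings, with no reference to the scalar sector.

From here on we work to leading order in the ratios of the charge-violating mass terms to the $m_F$. Then $C$ and $Q'_{22}$ are block diagonal, with blocks $m_F\sigma_1$ and $q_F\sigma_3$ acting on $(F,F^c)$. Let $c_F$ and $\tilde c_F$ be the two corresponding columns of $Q'_{12}$, so that the Lagrangian contains
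\begin{equation}\label{vertex}
eA_\mu\sum_{i,F}\nu_i^\dagger\bar\sigma^\mu\big(c_{iF}F+\tilde c_{iF}F^c\big)+{\rm h.c.}
\end{equation}
Since $\sigma_3\sigma_1\sigma_3=-\sigma_1$, equation (\ref{exact}) reduces to
\begin{equation}\label{lead}
d=\sum_F\frac{m_F}{q_F^2}\big(c_F\tilde c_F^T+\tilde c_Fc_F^T\big).
\end{equation}
Taking the real part of the trace and completing the square, we obtain
\begin{equation}\label{trace}
\sum_F\frac{m_F}{q_F^2}\big(|c_F|^2+|\tilde c_F|^2\big)=\sum_im_i+\sum_F\frac{m_F}{q_F^2}\big|c_F-\tilde c_F^*\big|^2 .
\end{equation}

The left side is a sum of decay widths. Mixing between the photon and a scalar is proportional to the photon momentum, so it does not contribute to the emission of a transverse photon. Whatever the signs of the scalar kinetic terms, the tree amplitude for $F\to\nu\gamma$ with a transverse photon is therefore given by (\ref{vertex}) alone. Let $p$ and $p'$ be the momenta of $F$ and $\nu_i$. In the rest frame of $F$, each of the two transverse polarizations has $p\cdot\varepsilon=p'\cdot\varepsilon=0$. The spin-averaged squared amplitude is then
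\begin{equation}
\frac12\,e^2|c_{iF}|^2\sum_\varepsilon2\big[2(p\cdot\varepsilon)(p'\cdot\varepsilon)-(p\cdot p')\,\varepsilon\cdot\varepsilon\big]=2e^2|c_{iF}|^2\,p\cdot p'=e^2|c_{iF}|^2m_F^2 .
\end{equation}
The coupling $\tilde c_{iF}$ gives the same expression for the opposite neutrino helicity. Dividing by $16\pi m_F$ and summing over final states gives the width
\begin{equation}\label{width}
\Gamma_F^\gamma=\frac\alpha4\,m_F\big(|c_F|^2+|\tilde c_F|^2\big).
\end{equation}
Equations (\ref{trace}) and (\ref{width}) yield our main result,
\begin{equation}\label{rule}
\boxed{\ \sum_F\frac{\Gamma_F^\gamma}{q_F^2}\ \geq\ \frac\alpha4\sum_im_i\ }
\end{equation}
with equality exactly when $\tilde c_F=c_F^*$ for every $F$. By (\ref{masses}), the right side is at least $1.07\times10^{-4}$ eV.

The constant $\alpha/4$ cannot be improved. In the model of Section 2, equation (\ref{square}) gives $|c_E|=|b|/M$ and $|\tilde c_E|=|a|/M$. The choice (\ref{fit}) has $|a|^2=|b|^2=M(m_2+m_3)/2$, and hence
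\begin{equation}
\Gamma_E^\gamma=\frac\alpha4(m_2+m_3)\approx(6.1\ {\rm ps})^{-1}
\end{equation}
for every value of $M$.

We next apply these results to the alternatives to our model. We use $\Gamma_e^\gamma<3.2\times10^{-52}$ eV, from the limit of $6.6\times10^{28}$ years on $e\to\nu\gamma$ \cite{borexino}, and the total widths $\Gamma_\mu=3.00\times10^{-10}$ eV and $\Gamma_\tau=2.27\times10^{-3}$ eV \cite{pdg}. We require that no partial width exceed the total width. With ghosts this is an assumption, but a theory that violated it would predict a branching probability larger than one.

\emph{No negative kinetic term.} In this case $m_\gamma^2=2e^2\sum_\phi|Q\langle\phi\rangle|^2$, with $Q$ the unsubtracted generator. If $m_\gamma=0$, charge is unbroken, the neutrinos do not mix with any $F$, and $d=0$. If $m_\gamma>0$, the photon has a longitudinal state, whose emission is enhanced \cite{okun,iks}. In unitary gauge its amplitude again comes from (\ref{vertex}), now with polarization $k_\mu/m_\gamma$ at leading order. The Dirac equation turns this into a Yukawa vertex of strength $ec_{iF}m_F/m_\gamma$, and likewise for $\tilde c_{iF}$. The longitudinal width is therefore $\Gamma_F^\gamma m_F^2/(2m_\gamma^2)$. It cannot exceed the total width $\Gamma_F$, so (\ref{rule}) implies
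\begin{equation}
\sum_im_i\leq\frac{8m_\gamma^2}{\alpha}\sum_F\frac{\Gamma_F}{q_F^2m_F^2}.
\end{equation}
We use the conservative laboratory limit $m_\gamma<10^{-14}$ eV \cite{williams}. The three known leptons then contribute less than $10^{-46}$ eV. For the electron, the search in \cite{borexino} is not needed here: a lifetime longer than one second is enough. A new fermion with $|q_F|\geq1$, $m_F>m_e$ and a perturbative width $\Gamma_F<m_F$ contributes less than $3\times10^{-31}$ eV. A single mediator could account for the observed masses only if $q_F^2m_F<2\times10^{-24}$ eV, that is, only if it were neutral for all practical purposes.

\emph{No new fermion and no scalar triplet.} Now we allow any number of ghosts. This class contains every combination of Higgs doublets and singlets. In the basis of diagonal charged lepton masses, the terms that mix neutrinos with charged leptons are
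\begin{equation}
\sum_{l',l}\big(K_{l'l}\,\nu_{l'}l^c+\tilde K_{l'l}\,\nu_{l'}l\big).
\end{equation}
The matrix $\tilde K$ arises from the couplings $L^T\epsilon L$ to charged singlets, which are antisymmetric in flavor \cite{zee}. Completing the square as in (\ref{square}) shows that $m_l|c_l|$ and $m_l|\tilde c_l|$ are the norms of the $l$-th columns of $K$ and $\tilde K$. Antisymmetry and (\ref{width}) then give
\begin{equation}
m_\tau^2|\tilde c_\tau|^2=|\tilde K_{\tau e}|^2+|\tilde K_{\tau\mu}|^2\leq m_e^2|\tilde c_e|^2+m_\mu^2|\tilde c_\mu|^2\leq\frac4\alpha\big(m_e\Gamma_e^\gamma+m_\mu\Gamma_\mu\big).
\end{equation}
Equation (\ref{width}) also gives $|c_\tau|^2\leq4\Gamma_\tau/(\alpha m_\tau)$. The trace of (\ref{lead}) is at most $2\sum_lm_l|c_l||\tilde c_l|$. Bounding its $e$ and $\mu$ terms directly by (\ref{width}), we find
\begin{equation}
\sum_im_i\leq\frac4\alpha\Bigg[\Gamma_e^\gamma+\Gamma_\mu+2\sqrt{\frac{\Gamma_\tau\,(m_e\Gamma_e^\gamma+m_\mu\Gamma_\mu)}{m_\tau}}\Bigg]\approx2.2\times10^{-4}\ {\rm eV}.
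\end{equation}
This is more than 250 times smaller than the minimum required by oscillations. No tuning of the photon mass can change it.

\emph{No new fermion, arbitrary scalars.} With triplets, $\tilde K$ need not be antisymmetric, but (\ref{rule}) still holds. The electron and muon widths are negligible compared with its right side, so
\begin{equation}
{\rm Br}(\tau\to\nu\gamma)\geq4.7\%.
\end{equation}
The fitted $\tau$ branching fractions are normalized to add up to one over modes that contain a charged particle. The mode $\tau\to\nu\gamma$ would therefore inflate the leptonic width inferred from the lifetime by a factor of at least $1/(1-0.047)$. The universality test would return $g_\tau/g_\mu\geq1.024$, whereas the measured value is $1.0009\pm0.0014$ \cite{hflav}. This case is thus excluded too, provided that other new interactions do not reduce the weak leptonic width of the $\tau$ by a compensating amount of about five percent or more.

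\section{CONCLUSION}
We have built a scheme in which charged Higgs VEVs give the neutrinos their observed mass splittings and mixing, with no heavy neutrino. At tree level the photon and the lightest neutrino are massless, and the $W$ and $Z$ masses take their SM form. An unbroken charge $Q-X$ keeps the electron stable. The scheme does not predict the mass ordering, and the two conditions (\ref{tune}) are imposed by hand.

The sum rule (\ref{rule}) is independent of the scalar sector and is saturated by our scheme. It shows that the known charged leptons cannot serve as the mediators, even with negative kinetic terms, subject in the triplet case to the proviso just stated. It also shows that, without negative kinetic terms, no mediator of ordinary charge can serve. Charged VEVs can thus generate the observed masses at tree level only with both a ghost and a new charged fermion. Anyone who rejects ghosts, for the familiar reasons of unitarity and vacuum stability \cite{cline}, must reject this mechanism as well.

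\end{document}
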